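\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tX}{\tilde X}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Res}{\operatorname*{Res}}

\title{Chiral cluster algebras of infinite type:\\ Laurent phenomenon, periodicity and finite generation}
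\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chiral cluster seed is a decorated quiver whose vertices carry deformed vertex operators. Such seeds organize free field realizations of deformed W-algebras. So far, the compatibility of currents with mutations has been checked seed by seed, which is only possible in finite type. We construct the chiral algebra of global functions without any finiteness assumption. The currents of a seed form a lattice vertex algebra, on which mutations act through a chiral version of the quantum dilogarithm. We prove the Laurent phenomenon: a current satisfying the screening conditions of one seed remains a finite sum of vertex operators after any sequence of non-resonant mutations.

The second part describes the resulting algebra. Its zero modes recover the quantum cluster algebra, and every period of the quiver lifts to an identity between chiral dilogarithms. For quivers of the class $\mathcal P'$, which contains the acyclic and the Banff quivers, the algebra is generated by the shifts of finitely many chiral cluster variables and coefficients. It is also a directed union of lattice vertex algebras of finite rank.
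\end{abstract}

\section{Introduction}

Deformed W-algebras appeared in the 1990s as two-parameter analogues of the W-algebras of conformal field theory \cite{AKOS,FF,FR}. They are usually presented through a free field realization. One fixes a Heisenberg algebra and a family of screening currents, and looks for finite sums of vertex operators that commute with the screenings. The method of qq-characters \cite{Nek,KP,FJM} produces many such sums. It says less about the set of all solutions, or about the relation between different realizations of one algebra.

Chiral cluster seeds were proposed by Bershtein and his collaborators \cite{Ber}, and developed by Bershtein, Bourgine and Fursman \cite{BBF}. A seed is a quiver with a parameter on each arrow, and it prescribes the operator product expansions (OPEs) of vertex operators $X_i(z)$. Mutation at a vertex without loop is a linear substitution of fermionic fields. In \cite{BBF}, the generators of $\mathcal W_{\mathfrak q,\mathfrak t}(\mathfrak{gl}(N|M))$ and of the deformed subregular algebras are shown to have the Laurent property: they are finite sums of vertex operators in every seed. The verification runs through all the seeds, which are finitely many. The authors expect the most interesting examples to be of infinite type, and they ask for a chiral analogue of the algebra of global functions. We construct this algebra here, and determine its structure for a large class of quivers.

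In Section~\ref{sec:seeds} we observe that the normal ordered currents of a seed $Q$, with arbitrary shifts and derivatives, form an ordinary lattice vertex algebra $\V_Q$ of infinite rank. This provides an operator--state correspondence. A mutation then splits into a monomial map and an automorphism
\[
\Theta(X_k)=\prod_{a}^{\longrightarrow}\exp\Big(-\frac{(X_{k,a})_{(0)}}{q-q^{-1}}\Big),
\]
where $X_{k,a}$ stands for $X_k(az)$. We call $\Theta$ the chiral dilogarithm. The screening conditions cut out a subalgebra $\U(Q)\subset\V_Q$. In Section~\ref{sec:laurent} we prove that $\U(Q)$ is invariant under mutations (Theorem~\ref{thm:laurent}). The only hypothesis is a non-resonance condition on loops and 2-cycles. Hence a single seed suffices to test the Laurent property, and every cluster variable has a chiral lift whenever mutations create no 2-cycles.

Section~\ref{sec:zero} compares this theory with quantum cluster algebras. Taking zero modes turns chiral mutations into quantum mutations (Theorem~\ref{thm:zero}). Conversely, the chiral mutations satisfy every relation satisfied by the quantum ones (Theorem~\ref{thm:period}). In particular, $\Theta$ obeys the pentagon identity.

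In Section~\ref{sec:gen} we consider the class $\mathcal P'$ of quivers built by mutations and by adding sources or sinks \cite{Lad,BM}. It contains all acyclic quivers, all Banff quivers \cite{BM,EJ}, and the quivers of double Bruhat and double Bott--Samelson cells \cite{Cao}. For this class we prove that $\U(Q)$ is generated by the chiral cluster variables of finitely many seeds, together with coefficients. We also prove that it is a directed union of lattice vertex algebras (Theorem~\ref{thm:gen}). Theorems~\ref{thm:laurent}, \ref{thm:period} and \ref{thm:gen} are our main results.

The seeds and the fermionic substitution are taken from \cite{BBF}. Sums of vertex operators commuting with general fermionic screenings were studied in \cite{FJM} under the assumption of simple poles. We allow poles of any order. Our vertex algebras come from the bicharacter construction of Borcherds \cite{Bor}, used in a multiplicative coordinate as in \cite{Li}. The splitting of a mutation follows Fock and Goncharov \cite{FG}, and zero modes in lattice vertex algebras also govern wall-crossing in the work of Joyce \cite{Joy}. The choice of signs in the proof of Theorem~\ref{thm:laurent} is modelled on the geometric proof of the commutative Laurent phenomenon \cite{GHK}. For acyclic quivers, Theorem~\ref{thm:gen} is the chiral counterpart of a theorem of Berenstein, Fomin and Zelevinsky \cite{BFZ}, although the proof is different.

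\paragraph{Future directions.}
We mutate only at vertices without loops, and we do not treat resonant parameters. Theorems~\ref{thm:period} and \ref{thm:gen} concern seeds in which no 2-cycle ever appears between unfrozen vertices, so they do not apply to the seeds of \cite{BBF}. We do not know whether Theorem~\ref{thm:gen} holds for all quivers with a reddening sequence. The commutative analogue of its second part was conjectured in \cite{BM}. Our proof does not settle that conjecture, since it uses automorphisms that exist only in the chiral setting.

\paragraph{Notations.}
The number $q\in\C^\times$ is not a root of unity. We fix a finitely generated torsion-free group $\Gamma\subset\C^\times$ containing $q$, and a multiplicative square root on $\Gamma$. We put
\[
[x]=x^{1/2}-x^{-1/2},\qquad \varphi(x)=\frac{[q^2x]}{[x]}=\frac{qx-q^{-1}}{x-1},\qquad\text{so that}\quad\varphi(x)\varphi(q^{-2}x^{-1})=1.
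\]
In a vertex algebra, $Y(F,u)=\sum_nF_{(n)}u^{-n-1}$ and $F\circ G=F_{(-1)}G$. A sum or product indexed by $\kappa:i\to j$ runs over the arrows from $i$ to $j$, and $\kappa$ is the parameter of the arrow.

\section{Cluster seeds and their currents}\label{sec:seeds}

After a reminder on quantum mutations, we attach a vertex algebra to a chiral seed. We then express the screening conditions and the mutations in its terms.

\subsection{Quantum cluster algebras}

Let $Q$ be a finite quiver whose vertex set $I$ contains a subset $I_u$ of unfrozen vertices. Let $\nu_{ij}$ be the number of arrows $i\to j$, and $\epsilon_{ij}=\nu_{ij}-\nu_{ji}$. The quantum torus $\T_Q$ has a basis $X^m$, $m\in\Z^I$, with $X^mX^n=q^{\epsilon(m,n)}X^{m+n}$. We write $X_i=X^{e_i}$.

Let $\tQ$ be the mutation of $Q$ at $k\in I_u$. There are two monomial isomorphisms $\iota^\pm:\T_{\tQ}\to\T_Q$. Both send $e_k$ to $-e_k$. They send $e_j$, $j\ne k$, to $e_j+\nu_{kj}e_k$ and $e_j+\nu_{jk}e_k$ respectively. The quantum mutation \cite{FG} is
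\begin{equation}\label{eq:qmut}
\Ad\E(X_k)\;\iota^+=\Ad\E(X_k^{-1})^{-1}\;\iota^-,\qquad \E(X)=\exp\sum_{r\ge1}\frac{(-X)^r}{r(q^r-q^{-r})}.
\end{equation}
The elements of $\T_Q$ that remain Laurent polynomials after all sequences of mutations form the \emph{quantum upper cluster algebra}. Suppose that for each $i\in I_u$ there is a monomial $X^m$ with $\epsilon(e_j,m)=\delta_{ij}$ for all $j\in I_u$. These monomials are the quantum cluster variables of $Q$. Those with $\epsilon(e_j,m)=0$ for all $j\in I_u$ are the coefficients. The coefficients and the cluster variables of all seeds generate the \emph{quantum cluster algebra}.

\subsection{Wick algebras}

Let $\Lambda$ be a free abelian group with a basis $S$, possibly infinite. The algebra of \emph{symbols} is the commutative differential algebra
\[
\V=\C[X^{\pm\alpha},\ \partial^nX^\alpha\mid\alpha\in S,\ n\ge1].
\]
It is graded by $\Lambda$. The elements $X^\gamma$, $\gamma\in\Lambda$, are called \emph{monomials}. Juxtaposition always denotes the commutative product, and $F(v)=e^{v\partial}F$.

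\begin{definition}
Let $\phi_{\alpha\beta}(u)\in\C((u))^\times$ be given for $\alpha,\beta\in S$, and extend these \emph{contractions} bimultiplicatively to $\Lambda$. The \emph{Wick algebra} is the space $\V$ with the operation
\begin{equation}\label{eq:wick}
Y\Big(\prod_jX^{\beta_j}(v_j),u\Big)\prod_lX^{\gamma_l}(w_l)=\prod_{j,l}\phi_{\beta_j\gamma_l}(u+v_j-w_l)\,\prod_jX^{\beta_j}(u+v_j)\prod_lX^{\gamma_l}(w_l),
\end{equation}
expanded in nonnegative powers of the $v_j$ and $w_l$. We write $(\beta,\gamma)$ for the order of $\phi_{\beta\gamma}$ at $u=0$.
\end{definition}

If $\phi_{\alpha\beta}(u)=\phi_{\beta\alpha}(-u)$, then $\V$ is a vertex algebra \cite{Bor}. If this symmetry holds up to a parity sign, $\V$ is a vertex superalgebra. The leading coefficient of $Y(X^\beta,u)X^\gamma$ is a nonzero multiple of $X^{\beta+\gamma}$. The scalar factor in \eqref{eq:wick} is invertible, so the elements $X^{\pm\alpha}$ generate $\V$.

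\begin{lemma}\label{lem:wick}
Let $\V$ be a Wick vertex algebra.
\begin{enumerate}
\item[(i)] Let $\V'$ be another one with the same $\Lambda$, $S$ and form $(\,,)$. There is a graded isomorphism $\V\to\V'$ that multiplies each monomial by a scalar, and the nonzero scalars for $X^\alpha$, $\alpha\in S$, can be prescribed. In particular, $\V$ is the lattice vertex algebra of $\Lambda$.
\item[(ii)] If $R\ne0$ has degree $\gamma$, then $Y(X^\beta,u)R$ is nonzero and has order at most $(\beta,\gamma)$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:wick}. Lattices are allowed to be degenerate throughout.

\subsection{Chiral cluster seeds}

\begin{definition}
A \emph{seed} is a quiver $Q$ as above, possibly with loops and 2-cycles, with a parameter $\kappa\in\Gamma$ on each arrow. Two opposite arrows, or two loops at one vertex, are deleted if the product of their parameters is $q^{-2}$. We require that no loop at an unfrozen vertex has its parameter in $q^{2\Z}$. An unfrozen vertex without loops is called \emph{fermionic}.
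\end{definition}

The vertex operators of the seed satisfy $X_i(z)X_j(w)=\phi_{ij}(z/w)\,{:}X_i(z)X_j(w){:}$, where \cite{BBF}
\begin{equation}\label{eq:phi}
\phi_{ij}(x)=\big(\varphi(x)\varphi(x^{-1})\big)^{-\delta_{ij}}\prod_{\kappa:i\to j}\varphi(\kappa x)\prod_{\kappa:j\to i}\varphi(\kappa/x).
\end{equation}
Note that $\phi_{ij}(x)=\phi_{ji}(x^{-1})$.

\begin{definition}
The \emph{algebra of currents} $\V_Q$ is the Wick vertex algebra with generators $X_{i,a}=X^{\alpha_{i,a}}$, for $i\in I$ and $a\in\Gamma$. The contraction of $X_{i,a}$ with $X_{j,b}$ is $\phi_{ij}(ae^u/b)$. The group $\Gamma$ acts by the \emph{shifts} $a\cdot X_{i,b}=X_{i,ab}$.
\end{definition}

A symbol $F$ stands for the normal ordered current ${:}F(z){:}$ obtained from $X_{i,a}\mapsto X_i(az)$ and $\partial\mapsto z\partial_z$. By Wick's theorem, $Y(F,u)G$ is the expansion of ${:}F(ze^u){:}\,{:}G(z){:}$ at $u=0$. We abbreviate $X_{i,1}$ to $X_i$.

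For $i\in I_u$ and $b\in\Gamma$, define a linear form $\sigma_{i,b}$ on $\Lambda$ by
\begin{equation}\label{eq:sigma}
\sigma_{i,b}(\alpha_{j,c})=\delta_{ij}(\delta_{b,qc}-\delta_{b,c/q})+\sum_{\kappa:i\to j}\delta_{b,c/(q\kappa)}-\sum_{\kappa:j\to i}\delta_{b,q\kappa c}.
\end{equation}
Since $\varphi$ has a simple pole at $1$ and a simple zero at $q^{-2}$, we have
\begin{equation}\label{eq:pairing}
(\alpha_{i,a},\gamma)=\sigma_{i,qa}(\gamma)-\sigma_{i,a/q}(\gamma).
\end{equation}
The function $b\mapsto\sigma_{i,b}(\gamma)$ has finite support, so it is determined by \eqref{eq:pairing}.

\subsection{Screening conditions}

A \emph{chain} at $i\in I_u$ is a coset $C\in\Gamma/q^{2\Z}$. We normalize the unfrozen generators by
\begin{equation}\label{eq:E}
E_{i,a}=\frac{1}{q-q^{-1}}\prod_{\kappa:i\to i}\varphi(\kappa)\;X_{i,a}.
\end{equation}
Let $\F$ be the Wick superalgebra with odd generators $\psi_a$, $a\in\Gamma$, and contractions $[ae^u/b]$. Put $\psi_a^*=\psi_a^{-1}$. The only singular OPEs between these fields are $Y(\psi_a,u)\psi_a^*\sim u^{-1}$ and its transpose. Thus $\F$ is a quotient of the free fermion algebra on the $\psi_a,\psi_a^*$. That algebra is simple, so the two coincide.

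\begin{lemma}\label{lem:ferm}
Let $C$ be a chain at $i$. There is a Wick superalgebra $\B$ and an embedding $\V_Q\subset\B\otimes\F$ with the following properties. For $a\in C$ we have $E_{i,a}=\psi_{a/q}\circ\psi^*_{aq}$. Each $X^\gamma$ is a multiple of $V\prod_{b\in qC}\psi_b^{-\sigma_{i,b}(\gamma)}$, with $V$ a monomial of $\B$.

If $i=k$ is fermionic, all the chains at $k$ can be treated at once by
\begin{equation}\label{eq:ferm}
X_{k,a}=-\psi_{a/q}\psi_{aq}^{-1},\qquad X_{j,c}=V_{j,c}\prod_{\kappa:j\to k}\psi_{q\kappa c}\prod_{\kappa':k\to j}\psi^{-1}_{c/(q\kappa')}\quad(j\ne k).
\end{equation}
\end{lemma}

Here $\B\otimes\F$ carries the product $Y\otimes Y$ without Koszul signs. The parity signs of the two factors cancel on $\V_Q$.

\begin{proof}
The parametrization \eqref{eq:ferm} is that of \cite{BBF}. It reproduces the contractions \eqref{eq:phi} that involve $X_k$, and the contractions of the generators $V_{j,c}$ of $\B$ are defined so as to reproduce the others. Moreover, $\psi_{a/q}\circ\psi^*_{aq}=[q^{-2}]^{-1}\psi_{a/q}\psi^{-1}_{aq}=E_{k,a}$.

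In general, send $X_{i,a}$, $a\in C$, to $\psi_{a/q}\psi_{aq}^{-1}$. Send every other generator $X^\alpha$ to $V_\alpha\prod_{b\in qC}\psi_b^{-\sigma_{i,b}(\alpha)}$, and define the contractions of the $V_\alpha$ as before. The loops at $i$ do not contribute to $\sigma_{i,b}(\alpha_{i,a})$ for $a\in C$ and $b\in qC$, because their parameters are not in $q^{2\Z}$. So by \eqref{eq:pairing} these images generate a Wick vertex algebra with the same form as $\V_Q$. Now apply Lemma~\ref{lem:wick}(i).
\end{proof}

Choose $c\in C$, and write $E_n=E_{i,cq^{-2n}}$ and $\psi_n=\psi_{cq^{1-2n}}$ for $n\in\Z$. Then $E_n=\psi_{n+1}\circ\psi_n^*$. The derivation $(E_n)_{(0)}$ sends $\psi_n$ to $\psi_{n+1}$ and $\psi^*_{n+1}$ to $-\psi^*_n$. It kills $\B$ and the other fermions. Hence the ordered product
\begin{equation}\label{eq:theta}
\theta_C=\cdots e^{-(E_{n-1})_{(0)}}\,e^{-(E_n)_{(0)}}\,e^{-(E_{n+1})_{(0)}}\cdots
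\end{equation}
acts by
\begin{equation}\label{eq:action}
\theta_C\psi_n=\psi_n-\psi_{n+1},\quad\theta_C\psi_n^*=\sum_{m\le n}\psi^*_m,\qquad\theta_C^{-1}\psi_n=\sum_{m\ge n}\psi_m,\quad\theta_C^{-1}\psi^*_n=\psi_n^*-\psi^*_{n-1}.
\end{equation}
Thus $\theta_C^{\pm1}$ sends a current to a formal sum of homogeneous currents. It is an automorphism of the completion of $\V_Q$ with respect to any grading $\Lambda\to\Z$ in which all $E_n$ have the same positive degree. We call such a formal sum \emph{finite} if it lies in $\V_Q$.

\begin{definition}
Let $\K_C$ be the set of $F\in\V_Q$ such that $\theta_C^{-1}F$ is finite. Let $\K_i$ be the intersection of the $\K_C$ over all chains at $i$. The \emph{algebra of global currents} is $\U(Q)=\bigcap_{i\in I_u}\K_i$.
\end{definition}

By definition, $\K_C$ is a vertex subalgebra that depends only on the graded vertex algebra $\V_Q$ and the sequence $(E_n)$. It is homogeneous for every grading $\Lambda\to\Z$ in which the $E_n$ have degree zero. The algebra $\U(Q)$ is stable under shifts.

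\begin{proposition}\label{prop:screen}
For $F\in\V_Q$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $F\in\K_C$.
\item[(b)] $\sum_n(\psi_n^*)_{(p)}F=0$ for all $p\ge0$.
\item[(c)] $F$ can be expressed through $\B$, the fermions of other chains, the $\psi_n^*$ and the differences $\psi_n-\psi_{n+1}$.
\end{enumerate}
A monomial $X^\gamma$ lies in $\K_C$ if and only if $\sigma_{i,b}(\gamma)\ge0$ for all $b\in qC$.
\end{proposition}

\begin{proof}
Suppose that $G=\theta_C^{-1}F$ is finite. By \eqref{eq:action}, $\theta_C^{-1}\sum_{|n|\le N}\psi_n^*=\psi_N^*-\psi^*_{-N-1}$. For large $N$, the nonnegative modes of this field kill $G$. Applying $\theta_C$ gives (b).

The space $\F$ is the exterior algebra on the negative modes of the fermions. Replace the family $(\psi_n)$ by $\psi_0$ and the differences $\psi_n-\psi_{n+1}$. Then the operator in (b) is the derivative with respect to $(\psi_0)_{(-p-1)}$. So (b) implies (c). Finally, (c) implies (a) by \eqref{eq:action}.

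If all $\sigma_{i,b}(\gamma)\ge0$, then $X^\gamma$ satisfies (c). Otherwise some $Y(\psi^*_n,u)X^\gamma$ has a pole. Different values of $n$ contribute in different degrees, so (b) fails.
\end{proof}

\begin{remark}
At a fermionic vertex, $\psi_b^*$ is the screening current $\Psi^*(bz)$ of \cite{BBF}. Condition (b), for all chains, says that the (anti)commutator of $\Psi^*(w)$ with $F(z)$ is a total $q^2$-difference in $w$. This is the form in which screening conditions are verified in \cite{FR,BBF}. At a vertex with one loop, $\psi^*$ plays the role of the bosonic screening current $S_i^+$.
\end{remark}

Let $k$ be fermionic. Let $\F^\circ\subset\F$ be generated by all $\psi_b^*$ and all $\psi_b-\psi_{b/q^2}$. The proof above, applied to all chains at once, shows that
\begin{equation}\label{eq:Kk}
\K_k=\V_Q\cap(\B\otimes\F^\circ)=\{F\in\V_Q\mid\Theta(X_k)^{-1}F\text{ is finite}\}.
\end{equation}
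Here $\Theta(X_k)=\prod_C\theta_C$ is an instance of the following definition.

\begin{definition}
Let $Z$ be $X_k^{\pm1}$, or its image under a monomial isomorphism commuting with shifts. The \emph{chiral dilogarithm} of $Z$ is
\[
\Theta(Z)=\prod_{a\in\Gamma}^{\longrightarrow}\exp\Big(-\frac{(a\cdot Z)_{(0)}}{q-q^{-1}}\Big).
\]
The factor indexed by $q^2a$ stands to the left of the one indexed by $a$. Factors from different chains commute.
\end{definition}

\begin{example}\label{ex:double}
Let a vertex $0$ be joined to $k$ by arrows $0\to k$ of parameter $1$. For one arrow, $\Theta(X_k)X_0=X_0(1+X_k)$, which is a telescoping sum of \cite{BBF}. For two arrows, $X_0=V_0\,(\psi_q)_{(-2)}\psi_q$, and
\[
\Theta(X_k)X_0=X_0\big(1+(q+q^{-1})X_k-(q-q^{-1})\partial X_k+X_k^2\big).
\]
So derivatives cannot be avoided in general.
\end{example}

\subsection{Mutations}

\begin{definition}[\cite{BBF}]
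Let $k$ be fermionic. The quiver $\tQ$ is obtained as follows. For each pair $\kappa:i\to k$ and $\kappa':k\to j$, add an arrow $i\to j$ of parameter $\kappa\kappa'$. Reverse each arrow at $k$, replacing its parameter $\kappa$ by $(q\kappa)^{-1}$. Then delete the cancelling pairs. The mutation is \emph{admissible} if $\kappa\kappa'\notin q^{2\Z}$ whenever $i=j$ is unfrozen.
\end{definition}

Admissibility ensures that $\tQ$ is again a seed, and we assume it from now on. With a second copy $\tilde\F$ of $\F$ and the same $\B$ as in \eqref{eq:ferm}, we have $\V_{\tQ}\subset\B\otimes\tilde\F$ through
\begin{equation}\label{eq:tferm}
\tX_{k,a}=-\tpsi_{a/q}\tpsi_{aq}^{-1},\qquad\tX_{j,c}=V_{j,c}\prod_{\kappa:j\to k}\tpsi^{-1}_{\kappa c}\prod_{\kappa':k\to j}(-\tpsi_{c/\kappa'}).
\end{equation}
Indeed, for a pair $\kappa:i\to k$, $\kappa':k\to j$, the fermionic contraction changes from $[q^2\kappa\kappa'x]^{-1}$ to $[\kappa\kappa'x]^{-1}$. The ratio $\varphi(\kappa\kappa'x)$ is the contribution of the new arrow. The mutation of \cite{BBF} is the substitution
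\begin{equation}\label{eq:subst}
\mu:\qquad\tpsi_a^*\mapsto\psi_{aq}-\psi_{a/q},\qquad\tpsi_{a/q}-\tpsi_{aq}\mapsto\psi_a^*.
\end{equation}

We factorize it in many ways. Let $s:\Gamma\to\{\pm1\}$ be constant on each chain. Define an isomorphism $\iota^s:\tilde\F\to\F$ by
\[
\tpsi_a\mapsto s\,\psi^*_{aq^s},\qquad\tpsi_a^*\mapsto s\,\psi_{aq^s},\qquad s=s(a).
\]
Let $\theta^s=\prod_C\theta_C^{s(C)}$, where $\theta_C^+=\theta_C$, and $\theta_C^-$ is the inverse of the product \eqref{eq:theta} formed with $X_{k,a}^{-1}$ in place of $X_{k,a}$. Inverting $X_{k,a}$ exchanges $\psi$ and $\psi^*$, so
\begin{equation}\label{eq:actionminus}
\theta_C^-\psi_n=\psi_n-\psi_{n-1},\qquad\theta_C^-\psi_n^*=\sum_{m\ge n}\psi^*_m.
\end{equation}

\begin{proposition}\label{prop:mut}
The map $\iota^s$ restricts to an isomorphism $\V_{\tQ}\to\V_Q$ that takes monomials to multiples of monomials. The substitution \eqref{eq:subst} defines an isomorphism of vertex algebras $\mu:\tilde\K_k\to\K_k$, and $\mu=\theta^s\iota^s$ for every $s$. For constant $s$, this reads
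\begin{equation}\label{eq:mu}
\mu=\Theta(X_k)\,\iota^+=\Theta(X_k^{-1})^{-1}\iota^-,
\end{equation}
where $\iota^\pm$ are the substitutions of symbols
\begin{equation}\label{eq:iota}
\iota^\pm\tX_{k,a}=X^{-1}_{k,aq^{\pm1}},\qquad\iota^+\tX_{j,c}=X_{j,c}\prod_{\kappa':k\to j}X_{k,c/\kappa'},\qquad\iota^-\tX_{j,c}=X_{j,c}\prod_{\kappa:j\to k}X_{k,\kappa c}.
\end{equation}
\end{proposition}

\begin{proof}
Monomials are leading coefficients of OPEs of generators, so $\iota^s$ takes them to multiples of monomials. On the subalgebra generated by fermions of one sign $s$, it is the substitution of symbols $\tpsi_a\mapsto s\psi^{-1}_{aq^s}$, because this substitution preserves contractions. Comparing \eqref{eq:ferm} with \eqref{eq:tferm} gives \eqref{eq:iota}. For general $s$, the same comparison shows that $\tX_{k,a}$ goes to $X^{-1}_{k,aq^s}$, and that $\tX_{j,c}$ goes to a multiple of $X_{j,c}$ times a product of shifts of $X_k$. This proves the first claim.

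By \eqref{eq:action} and \eqref{eq:actionminus}, the homomorphism $\theta^s\iota^s$ acts on the generators of $\tilde\F^\circ$ by \eqref{eq:subst}, whatever $s$ is. It therefore gives an isomorphism $\tilde\F^\circ\to\F^\circ$ independent of $s$. Both $\theta^s$ and its inverse are built from modes of elements of $\V_Q$. So an element of $\B\otimes\tilde\F^\circ$ lies in $\V_{\tQ}$ exactly when its image lies in $\V_Q$. We conclude by \eqref{eq:Kk}.
\end{proof}

By \eqref{eq:Kk} and \eqref{eq:mu}, $\K_k$ is precisely the set of currents that remain finite after mutation at $k$.

\begin{remark}\label{rem:frozen}
In \cite{BBF} the frozen vertices are of two types, and their mutual OPEs are not symmetric. The spaces $\K_C$ and the maps \eqref{eq:mu} do not involve the contraction of two frozen generators. Hence Theorem~\ref{thm:laurent} below, read as a statement about spaces of currents, also applies to those seeds.
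\end{remark}

\section{The Laurent phenomenon}\label{sec:laurent}

We first prove that $\U(Q)$ does not depend on the seed. We then use this to lift cluster variables.

\subsection{Invariance under mutations}

\begin{theorem}\label{thm:laurent}
For every admissible mutation, $\mu$ restricts to an isomorphism of vertex algebras $\U(\tQ)\to\U(Q)$. Consequently, an element of $\U(Q)$ is finite, and satisfies all screening conditions, in every seed reached by admissible mutations.
\end{theorem}

\begin{proof}
Let $\tilde F\in\tilde\K_k$ and $F=\mu\tilde F$. Fix a chain $C$ at an unfrozen vertex $i\ne k$. We must show that $F\in\K_C$ if and only if $\tilde F\in\tilde\K_C$. We do so by adapting $s$ to $C$. By admissibility, we can choose $s$ so that
\[
s=+\ \text{ on }\kappa C\ \text{ for all }\kappa:i\to k,\qquad s=-\ \text{ on }C/\kappa'\ \text{ for all }\kappa':k\to i.
\]

\emph{Step 1: $\iota^s\tilde\K_C=\K_C$.} For $c\in C$, write $X_{i,c}=V_{i,c}PP'$ and $\tX_{i,c}=V_{i,c}\tilde P\tilde P'$. Here $P,\tilde P$ are the products over $\kappa:i\to k$ in \eqref{eq:ferm} and \eqref{eq:tferm}, and $P',\tilde P'$ are the products over $\kappa':k\to i$. By our choice of signs, $\iota^s\tilde P=P$ and $\iota^s\tilde P'=P'$. Formula \eqref{eq:wick} gives
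\[
PP'=\prod_{\kappa,\kappa'}[q^2\kappa\kappa']\;P\circ P',\qquad\tilde P\tilde P'=\prod_{\kappa,\kappa'}[\kappa\kappa']\;\tilde P\circ\tilde P'.
\]
Hence $\iota^s\tX_{i,c}=\prod\varphi(\kappa\kappa')^{-1}X_{i,c}$. The new loops at $i$ have the parameters $\kappa\kappa'$, and deleting a cancelling pair of loops does not change \eqref{eq:E}. Therefore $\iota^s\tilde E_{i,c}=E_{i,c}$ for all $c\in C$. So $\iota^s$ intertwines $\tilde\theta_C$ with $\theta_C$, which proves Step 1.

\emph{Step 2: $X_{k,a}^{s(a)}\in\K_C$ for all $a$.} Let $b\in qC$. By \eqref{eq:sigma}, a positive term occurs in $\sigma_{i,b}(\alpha_{k,a})$ only if $a\in\kappa C$ for some $\kappa:i\to k$. A negative term occurs only if $a\in C/\kappa'$ for some $\kappa':k\to i$. Thus $s(a)\sigma_{i,b}(\alpha_{k,a})\ge0$, and Proposition~\ref{prop:screen} applies.

\emph{Step 3.} Put $G=\iota^s\tilde F$, so that $F=\theta^sG$. Grade $\V_Q$ by giving $X_{k,a}$ the degree $s(a)$, and all other generators the degree $0$. The subalgebra $\K_C$ is homogeneous for this grading. Each homogeneous component of $F$ is a finite sum of terms obtained by applying zero modes of the elements $X_{k,a}^{s(a)}$ to homogeneous components of $G$. By Step 2, $G\in\K_C$ implies $F\in\K_C$. The same argument with $(\theta^s)^{-1}$ gives the converse. Together with Step 1, this proves the theorem.
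\end{proof}

\begin{example}
In the seeds of \cite{BBF} for $\mathfrak{gl}(N|M)$ and for the subregular algebras, $q^2=q_2$ and $q_1q_2q_3=1$. The unfrozen loops and 2-cycles have parameter $q_1$ or $q_3$, which is generic. So all mutations there are admissible, and the whole space $\U$ is the same for all realizations in one family.
\end{example}

\subsection{Regular seeds and cluster currents}

\begin{definition}
A seed is \emph{regular} if its unfrozen part has no loops and no 2-cycles, and this remains true after every sequence of mutations.
\end{definition}

All mutations of a regular seed are admissible, and its unfrozen quiver mutates in the usual way. Theorem~\ref{thm:laurent} and \eqref{eq:Kk} give the following.

\begin{corollary}
For a regular seed, a current is finite in all seeds if and only if it is finite in $Q$ and in the $|I_u|$ adjacent seeds. These currents form the algebra $\U(Q)$.
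\end{corollary}

Let $\mathcal P'$ be the smallest class of quivers that contains the empty quiver and is closed under mutations and under adding a source or a sink.

\begin{proposition}\label{prop:regular}
Suppose that the unfrozen part of $Q$ has a non-degenerate potential in which the product of parameters along every cycle is $q^{-2}$. Then $Q$ is regular. In particular, an acyclic quiver is regular for every choice of parameters, and every quiver in $\mathcal P'$ is regular for some choice.
\end{proposition}

The proof is given in Appendix~\ref{app:regular}.

\begin{definition}
A seed is \emph{framed} if for every $i\in I_u$ there is a monomial $A_i$ with $\sigma_{j,b}(A_i)=\delta_{ij}\delta_{b,1}$ for all $j\in I_u$ and $b\in\Gamma$. We put $A_{i,a}=a\cdot A_i$. Monomials on which all $\sigma_{j,b}$ vanish are called \emph{coefficients}.
\end{definition}

Any seed becomes framed if we attach to each $i\in I_u$ a frozen vertex $i'$ and an arrow $i\to i'$ of parameter $q^{-1}$. Then one can take $A_i=X_{i'}$.

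By Proposition~\ref{prop:screen}, the monomials in $\U(Q)$ are those with all $\sigma_{j,b}\ge0$. We call them \emph{global monomials}. In a framed seed, they are the products of coefficients and of the $A_{i,a}$.

Identify the lattices of $\tQ$ and $Q$ by $\iota^+$. Then \eqref{eq:pairing} and \eqref{eq:iota} give
\begin{equation}\label{eq:sigmamut}
\tilde\sigma_{k,b}=-\sigma_{k,qb},\qquad\tilde\sigma_{j,b}=\sigma_{j,b}+\sum_{\kappa':k\to j}\sigma_{k,b/\kappa'}.
\end{equation}
So $\tQ$ is framed if $Q$ is. The coefficients and the $A_j^{\pm1}$ with $j\ne k$ contain no fermions at $k$, and mutation at $k$ leaves them unchanged. By \eqref{eq:action} and \eqref{eq:sigmamut}, we can choose $\tilde A_k$ so that $\mu\tilde A_k$ is
\begin{equation}\label{eq:exchange}
A_k'=A_{k,q}^{-1}\,(1+X_k)\prod_{j\in I_u}\prod_{\kappa':k\to j}A_{j,q\kappa'}.
\end{equation}
This is the chiral exchange relation.

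\begin{definition}
Let $Q$ be regular and framed. The \emph{cluster currents} are the images in $\U(Q)$ of the monomials $A_{i,a}$ of all seeds reached from $Q$.
\end{definition}

They exist by Theorem~\ref{thm:laurent}. Each of them is a finite sum of normal ordered vertex operators, possibly with derivatives, that satisfies all the screening conditions.

\section{Zero modes and periodicity}\label{sec:zero}

In this section we show that the quantum theory is the zero mode part of the chiral one. We then show that the two have the same relations among mutations.

\subsection{Comparison with quantum cluster algebras}

Give $X_{i,a}$ the \emph{weight} $e_i\in\Z^I$. The \emph{zero mode map} $o:\V_Q\to\T_Q$ is the linear map that sends $X^\gamma$ to the basis element of the same weight, and kills every symbol divisible by some $\partial^nX_{i,a}$, $n\ge1$. It takes the vacuum expectation value of a current with respect to the oscillators, and it commutes with $\iota^\pm$. The \emph{Newton polytope} of an element of $\V_Q$ or $\T_Q$ is the convex hull of the weights occurring in it.

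\begin{theorem}\label{thm:zero}
\begin{enumerate}
\item[(i)] We have $o\,\Theta(X_k^{\pm1})=\Ad\E(X_k^{\pm1})\,o$. Hence $o$ intertwines the chiral mutation \eqref{eq:mu} with the quantum mutation \eqref{eq:qmut}.
\item[(ii)] The space $o(\U(Q))$ is a subalgebra of $\T_Q$. If $Q$ is regular and framed, it contains the quantum cluster algebra and is contained in the quantum upper cluster algebra.
\item[(iii)] The zero mode of a cluster current is a quantum cluster variable with the same Newton polytope.
\end{enumerate}
\end{theorem}

\begin{proof}
For $G,F\in\V_Q$, let $R(x)$ be the zero mode of the Wick expansion of ${:}G(xz){:}\,{:}F(z){:}$. It is a rational function of $x$ with poles in $\Gamma$, and $R(ae^u)=o(Y(a\cdot G,u)F)$. Since $\phi_{ij}(\infty)=q^{\epsilon_{ij}}$ and $\phi_{ij}(0)=q^{-\epsilon_{ij}}$, we have $R(\infty)=o(G)o(F)$ and $R(0)=o(F)o(G)$. The residue theorem for $R\,dx/x$ and for $R\,dx/(x-1)$ gives
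\begin{equation}\label{eq:res}
[o(G),o(F)]=\sum_{a\in\Gamma}o\big((a\cdot G)_{(0)}F\big),\qquad o(G)o(F)=\sum_{a\in\Gamma}\Res_{u=0}\frac{ae^u}{ae^u-1}\,o\big(Y(a\cdot G,u)F\big).
\end{equation}
Both sums are finite.

(i) Comparing the actions on fermions, we find
\[
\theta_C=\exp\Big(-\sum_{r\ge1}\frac1r\sum_n(\psi_{n+r}\circ\psi_n^*)_{(0)}\Big).
\]
By \eqref{eq:ferm}, $\psi_{n+r}\circ\psi_n^*$ is $-(-1)^r/(q^r-q^{-r})$ times a product of $r$ shifts of $X_k$. The first formula in \eqref{eq:res} now gives the claim for $X_k$. Exchanging $\psi$ and $\psi^*$ gives it for $X_k^{-1}$.

(ii) The second formula in \eqref{eq:res} shows that $o(\U(Q))$ is closed under products. It lies in the upper cluster algebra by (i) and Theorem~\ref{thm:laurent}. If $\gamma$ has weight $m$, then $\sum_b\sigma_{j,b}(\gamma)=\epsilon(e_j,m)$. So $o(A_i)$ is a quantum cluster variable. Every quantum coefficient is the zero mode of a coefficient: lift it to a monomial and multiply by suitable ratios $A_{j,b}/A_{j,c}$. By (i), the image contains the cluster variables of all seeds.

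(iii) For a real linear form $v$ on $\Z^I$, let $h_F(v)$ be the minimum of $v$ on the weights of $F$. Let $F=\mu\tilde F$. The maps $\Theta(X_k)^{\pm1}$ change weights only by nonnegative multiples of $e_k$. The maps $\Theta(X_k^{-1})^{\pm1}$ change them only by nonpositive multiples. Hence \eqref{eq:mu} gives
\[
h_F(v)=h_{\tilde F}(v\,\iota^+)\ \text{ if }v(e_k)\ge0,\qquad h_F(v)=h_{\tilde F}(v\,\iota^-)\ \text{ if }v(e_k)\le0.
\]
By (i), the same formulas relate $o(F)$ to $o(\tilde F)$. So the equality $h_F=h_{o(F)}$ is preserved by mutations. For a cluster current, it holds in the seed where the current is a monomial.
\end{proof}

\subsection{Chiral dilogarithm identities}

Let $Q=Q_0$ be regular, and let $Q_1,\dots,Q_l$ be obtained by successive mutations $\mu_1,\dots,\mu_l$ at $k_1,\dots,k_l$. We define signs $s_t$ and isomorphisms $\iota_t:\V_{Q_t}\to\V_Q$ recursively, starting from $\iota_0=\mathrm{id}$. The weight of $\iota_{t-1}(X_{k_t})$ is a $c$-vector of the unfrozen quiver. It is nonzero, and its entries are all nonnegative or all nonpositive \cite[Theorem 1.7]{DWZ2}. Let $s_t$ be this sign, and put
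\[
\iota_t=\iota_{t-1}\,\iota^{s_t},\qquad Z_t=\iota_{t-1}(X_{k_t})^{s_t}.
\]
On weights, this is the standard recursion for $c$-vectors. By \eqref{eq:mu},
\begin{equation}\label{eq:composite}
\mu_1\cdots\mu_l=\boldsymbol\Theta\,\iota_l\quad\text{on }\U(Q_l),\qquad\boldsymbol\Theta=\Theta(Z_1)^{s_1}\cdots\Theta(Z_l)^{s_l}.
\end{equation}
Each $Z_t$ has positive total degree in the unfrozen generators. So $\boldsymbol\Theta$ is an automorphism of the completion of $\V_Q$ by this degree, equal to the identity up to terms of higher degree.

\begin{theorem}\label{thm:period}
Let $Q$ be regular and framed. Then
\[
\Theta(Z_1)^{s_1}\cdots\Theta(Z_l)^{s_l}=1\quad\Longleftrightarrow\quad\E(o(Z_1))^{s_1}\cdots\E(o(Z_l))^{s_l}=1.
\]
In this case there are a permutation $\pi$ of $I_u$ and elements $g_i\in\Gamma$ such that $\iota_l(X_{i,a})=X_{\pi(i),g_ia}$ for all $i\in I_u$.
\end{theorem}

The identity on the right holds whenever the sequence is a period of the quiver, meaning that the final $c$-vectors are a permutation of the $e_i$ \cite[Theorem 5.6]{Kel}, \cite{KN}. So every period returns the unfrozen part of the chiral seed to itself, up to relabelling and rescaling of spectral parameters. The identity $\boldsymbol\Theta=1$ then also holds for seeds that are not framed, since adding a framing embeds $\V_Q$ into a framed algebra.

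\begin{proof}
Let $\boldsymbol\E$ be the product on the right. By Theorem~\ref{thm:zero}(i), $o\,\boldsymbol\Theta=\Ad\boldsymbol\E\;o$. If $\boldsymbol\Theta=1$, then $\boldsymbol\E$ commutes with all $o(A_i)$. It is a series in the unfrozen variables with constant term $1$, so $\boldsymbol\E=1$. Conversely, assume that $\boldsymbol\E=1$.

\emph{Step 1.} Let $M_{i,b}$ be the image under $\iota_l$ of the monomial $A_{i,b}$ of $Q_l$. By \eqref{eq:composite}, $\boldsymbol\Theta M_{i,b}$ is a cluster current. Its zero mode is the monomial $o(M_{i,b})$. By Theorem~\ref{thm:zero}(iii), it is homogeneous for the weight. It thus equals its lowest term, so $\boldsymbol\Theta M_{i,b}=M_{i,b}$.

\emph{Step 2.} Suppose that $\boldsymbol\Theta\ne1$. The part of $\boldsymbol\Theta-1$ of lowest total degree is a derivation of $\V_Q$. Let $D\ne0$ be one of its $\Lambda$-homogeneous components, say of degree $d$. Then $D$ is a derivation that kills all $M_{i,b}$.

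The vector $d$ is nonzero and lies in the span of the unfrozen $\alpha_{j,a}$, which is the same for $Q$ and $Q_l$. Write $d=\sum d_{j,a}\,\iota_l(\alpha_{j,a})$. By \eqref{eq:pairing}, its pairing with the degree of $M_{i,b}$ is $d_{i,b/q}-d_{i,qb}$. A nonzero finitely supported sequence has differences of both signs. So there is a monomial $M=X^\beta$ with $DM=0$ and $(\beta,d)<0$.

For any $\gamma$, the series
\[
Y(M,u)\,DX^\gamma=D\big(Y(M,u)X^\gamma\big)
\]
has order at least $(\beta,\gamma)$. If $DX^\gamma\ne0$, then Lemma~\ref{lem:wick}(ii) bounds its order by $(\beta,\gamma+d)<(\beta,\gamma)$, which is impossible. So $D$ kills all monomials. They generate $\V_Q$, so $D=0$. This contradiction proves that $\boldsymbol\Theta=1$.

\emph{Step 3.} Now $\U(Q)=\iota_l\,\U(Q_l)$, so $\iota_l$ identifies the monoids of global monomials of the two seeds. Modulo its units, each monoid is free on the $A_{i,b}$, with coordinates $\sigma_{i,b}$. So the two families of coordinates agree up to a permutation of $I_u\times\Gamma$. This permutation commutes with shifts, hence has the form $(i,b)\mapsto(\pi(i),g_ib)$. By \eqref{eq:pairing}, the vector $\iota_l(\alpha_{i,a})-\alpha_{\pi(i),g_ia}$ is orthogonal to $\Lambda$. It lies in the unfrozen span, so it vanishes by the computation in Step 2. The substitutions \eqref{eq:iota} involve no scalars, and the last claim follows.
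\end{proof}

\begin{example}
Take a single arrow $1\to2$ of parameter $\kappa$, and the period $1,2,1,2,1$. By \eqref{eq:iota}, the $Z_t$ are shifts of $X_1$, $X_{1,1}X_{2,\kappa}$, $X_2$, $X_1$, $X_2$. The signs are $+,+,+,-,-$. We obtain the \emph{chiral pentagon identity}
\[
\Theta\big(X_2(z)\big)\,\Theta\big(X_1(z)\big)=\Theta\big(X_1(z)\big)\,\Theta\big({:}X_1(z)X_2(\kappa z){:}\big)\,\Theta\big(X_2(z)\big).
\]
\end{example}

\section{Generators of the algebra of global currents}\label{sec:gen}

We now determine $\U(Q)$ for the class $\mathcal P'$. The key point is that a current involves only finitely many fermions of a chain. A distant fermion can therefore be used to correct it.

\subsection{Retractions}

Let $Q$ be regular, and let $k$ be a source or a sink of its unfrozen part. Let $Q'$ be obtained by freezing $k$, so that $\U(Q)=\U(Q')\cap\K_k$. Let $\tQ$ be the mutation of $Q$ at $k$.

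\begin{lemma}\label{lem:retract}
Let $\mathcal L\subset\U(Q')$ be a finitely generated vertex subalgebra. There is an automorphism $\Pi$ of $\U(Q')$ such that
\[
\Pi(\mathcal L)\subset\U(Q),\qquad\Pi F=F\ \text{ for all }F\in\mathcal L\cap\U(Q).
\]
If $Q$ is framed and $A_{k,b}^{-1}\in\mathcal L$, then $\Pi(A_{k,b}^{-1})$ is a linear combination of images under $\mu$ of global monomials of $\tQ$.
\end{lemma}

\begin{proof}
Suppose that $k$ is a sink. By \eqref{eq:sigma}, all products of shifts of $X_k$ lie in $\U(Q')$. Use the embedding \eqref{eq:ferm}. The generators of $\mathcal L$ involve finitely many chains at $k$, and in each of them only the fermions $\psi_n,\psi_n^*$ with $|n|<N$, for some $N$. For each of these chains put
\[
\Pi_C=\exp\Big(-\sum_{|n|<N}(\psi_N\circ\psi_n^*)_{(0)}\Big),
\]
and let $\Pi$ be the product of the $\Pi_C$. Each $\psi_N\circ\psi_n^*$ is a multiple of a product of shifts of $X_k$. The exponent is a derivation whose square vanishes on the fermions and on $\B$, so it is locally nilpotent. Hence $\Pi$ is an automorphism of $\U(Q')$. It fixes $\B$, and
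\[
\Pi\psi_n=\psi_n-\psi_N,\qquad\Pi\psi_n^*=\psi_n^*\qquad(|n|<N).
\]
By \eqref{eq:Kk}, $\Pi(\mathcal L)\subset\K_k$. As in the proof of Proposition~\ref{prop:screen}, an element of $\mathcal L\cap\K_k$ can be expressed through $\B$, the $\psi_n^*$ and the differences $\psi_n-\psi_m$ with $|n|,|m|<N$. All of these are fixed by $\Pi$.

For the last claim, write $A_{k,b}^{-1}=V\psi_n$ with $V\in\B$. Then
\[
\Pi(A_{k,b}^{-1})=\sum_{m=n}^{N-1}V(\psi_m-\psi_{m+1}).
\]
For $m\ge n$, the element $V\psi_m$ is, up to sign, $A_{k,b}^{-1}$ times a product of shifts of $X_k$. So it lies in $\U(Q')$, and each summand lies in $\U(Q)$. By \eqref{eq:action} and \eqref{eq:mu}, the summand is the image under $\mu$ of $(\iota^+)^{-1}(V\psi_m)$, which is a monomial up to sign. This monomial is global by Theorem~\ref{thm:laurent}.

If $k$ is a source, the same argument applies with $\psi_{-N}$ in place of $\psi_N$, and $X_k^{-1}$ in place of $X_k$.
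\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{thm:gen}
Let $Q$ be a regular seed with $n$ unfrozen vertices, whose unfrozen quiver belongs to $\mathcal P'$.
\begin{enumerate}
\item[(i)] Every finite subset of $\U(Q)$ is contained in a vertex subalgebra of $\U(Q)$ isomorphic to a lattice vertex algebra of finite rank.
\item[(ii)] If $Q$ is framed, then $\U(Q)$ is generated by the coefficients and the cluster currents of at most $n+1$ seeds. In particular, it is generated by the shifts of finitely many currents.
\item[(iii)] If $Q$ is framed and its unfrozen quiver is acyclic, then $\U(Q)$ is generated by the coefficients and the shifts of the $2n$ currents $A_k$ and $A_k'$ of \eqref{eq:exchange}.
\end{enumerate}
\end{theorem}

\begin{proof}
For a seed $P$ reached from $Q$, let $\D(P)\subset\U(Q)$ be generated by the images of the global monomials of $P$. In the framed case, it is generated by the coefficients and the cluster currents of $P$.

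We argue by induction on $n$. For $n=0$ we have $\U(Q)=\V_Q=\D(Q)$. This is the union of the Wick algebras on finite sets of generators, so all claims hold by Lemma~\ref{lem:wick}(i). Let $n>0$. By Theorem~\ref{thm:laurent}, it is enough to prove (i) and (ii) after a sequence of mutations. So we may assume that some $k$ is a source or a sink of the unfrozen quiver, and that its removal leaves a quiver in $\mathcal P'$. The seed $Q'$ obtained by freezing $k$ is regular, and it is framed if $Q$ is.

(i) By induction, a finite subset of $\U(Q)$ lies in a lattice vertex algebra $\mathcal L\subset\U(Q')$ of finite rank. This algebra is finitely generated. By Lemma~\ref{lem:retract}, $\Pi(\mathcal L)$ is isomorphic to $\mathcal L$, lies in $\U(Q)$, and contains the given subset.

(ii) By induction, $\U(Q')$ is generated by $\D(P_1'),\dots,\D(P_n')$, for some seeds $P_r'$ reached from $Q'$. Let $P_r$ be the seed reached from $Q$ by the same mutations. It differs from $P_r'$ only in that $k$ is unfrozen. These mutations leave the monomials $A_{k,b}^{\pm1}$ unchanged. A global monomial of $P_r'$ becomes global for $P_r$ after multiplication by suitable $A_{k,b}$. Hence $\U(Q')$ is generated by the algebras $\D(P_r)$ and the currents $A_{k,b}^{-1}$.

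Let $F\in\U(Q)$. It lies in a subalgebra $\mathcal L$ generated by finitely many elements of the $\D(P_r)$ and finitely many $A_{k,b}^{-1}$. Apply the automorphism $\Pi$ of Lemma~\ref{lem:retract}. It fixes $F$. It also fixes the generators of the first kind, since $\D(P_r)\subset\U(Q)$ by Theorem~\ref{thm:laurent}. It sends the generators of the second kind into $\D(\tQ)$. Therefore $\U(Q)$ is generated by $\D(P_1),\dots,\D(P_n)$ and $\D(\tQ)$.

The degrees of the coefficients form a direct summand of the $\Z[\Gamma]$-module $\Lambda\cong\Z[\Gamma]^I$. So the coefficients are generated by the shifts of finitely many of them and their inverses.

(iii) For an acyclic quiver, no preliminary mutation is needed at any stage. The seeds produced by the induction are then $Q$ and its $n$ neighbours.
\end{proof}

\begin{example}
Let $Q$ have $r$ arrows $1\to2$ with arbitrary parameters $\kappa_1,\dots,\kappa_r$, and a framing. For $r\ge2$ it is of infinite type. The currents that are finite in all of its seeds are generated, under shifts and OPEs, by the coefficients, $A_1(z)$, $A_2(z)$, and
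\[
{:}A_1(qz)^{-1}\big(1+X_1(z)\big)\prod_{p=1}^rA_2(q\kappa_pz){:},\qquad{:}A_2(qz)^{-1}\big(1+X_2(z)\big){:}.
\]
\end{example}

\appendix

\section{Proof of Lemma~\ref{lem:wick}}\label{app:wick}

(i) The ratios $\rho_{\alpha\beta}=\phi_{\alpha\beta}/\phi'_{\alpha\beta}$ are invertible power series with $\rho_{\alpha\beta}(u)=\rho_{\beta\alpha}(-u)$. Choose a total order on $S$. Put $r_{\alpha\beta}=\rho_{\alpha\beta}$ and $r_{\beta\alpha}=1$ for $\alpha<\beta$, and let $r_{\alpha\alpha}$ be a square root of the even series $\rho_{\alpha\alpha}$. Then $\rho_{\alpha\beta}(u)=r_{\alpha\beta}(u)r_{\beta\alpha}(-u)$. Extend $r$ bimultiplicatively, and define
\[
T\Big(\prod_jX^{\beta_j}(v_j)\Big)=\prod_{j,l}r_{\beta_j\beta_l}(v_j-v_l)^{-1}\prod_jX^{\beta_j}(v_j).
\]
This is a well-defined linear map. Indeed, the symbols form a Hopf algebra in which the $X^\beta(v)$ are group-like, and $T$ is obtained by applying the bicharacter $r^{-1}$ to the first two factors of the iterated coproduct. The map $T$ is graded, multiplies monomials by scalars, and has an inverse obtained from $r\mapsto r^{-1}$.

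Apply $T$ to the right-hand side of \eqref{eq:wick}. The mixed terms multiply each contraction $\phi_{\beta_j\gamma_l}$ by $\rho_{\beta_j\gamma_l}^{-1}$, so $T(Y(F,u)G)=Y'(TF,u)TG$. Composing $T$ with a character of $\Lambda$ gives any prescribed scalars. The lattice vertex algebra is the Wick algebra with contractions $\pm u^{(\alpha,\beta)}$.

(ii) By (i), we may assume that $\phi_{\alpha\beta}=\pm u^{(\alpha,\beta)}$. Write $R=PX^\gamma$, where $P\ne0$ is a polynomial in the variables $h_{\alpha,n}=\partial^n\log X^\alpha$, $n\ge1$. By \eqref{eq:wick},
\[
Y(X^\beta,u)R=\pm u^{(\beta,\gamma)}\,X^\beta(u)\,X^\gamma\,P\big(h_{\alpha,n}-(n-1)!\,(\beta,\alpha)u^{-n}\big).
\]
The last factor is a polynomial in $u^{-1}$ with constant term $P$, so it has order at most $0$. The series $X^\beta(u)$ is invertible, and the claim follows. \qed

\section{Proof of Proposition~\ref{prop:regular}}\label{app:regular}

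We use the theory of quivers with potential \cite{DWZ1}, applied to the unfrozen part. Call a potential \emph{homogeneous} if the product of parameters along each of its cycles is $q^{-2}$. The premutation of $W$ at $k$ is
\[
[W]+\sum[xy]\,y^*x^*,
\]
where $x$ and $y$ run over the arrows into and out of $k$. If $x$ and $y$ have parameters $\kappa$ and $\kappa'$, then $[xy]$, $x^*$ and $y^*$ have parameters $\kappa\kappa'$, $(q\kappa)^{-1}$ and $(q\kappa')^{-1}$. So the premutation of a homogeneous potential is homogeneous.

The splitting into a trivial and a reduced part \cite[Theorem 4.6]{DWZ1} can be carried out by homogeneous substitutions \cite[Section 6]{AO}. It therefore removes only 2-cycles of parameter $q^{-2}$, and leaves a homogeneous potential. If $W$ is non-degenerate, no 2-cycle remains, and the resulting decorated quiver is the unfrozen part of $\tQ$. By induction, $Q$ is regular.

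Rigid potentials are non-degenerate, and rigidity is preserved by mutations \cite[Corollaries 8.2 and 6.11]{DWZ1}. Adding a source or a sink creates no cycle. So it preserves rigidity and homogeneity, whatever the parameters of the new arrows are. Starting from the empty quiver, we obtain a rigid homogeneous potential on every acyclic quiver for all parameters, and on every quiver in $\mathcal P'$ for suitable parameters. \qed

\end{document}
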